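\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\IGr}{\mathsf{IGr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
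\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Tschirnhausen Bundles in Positive Characteristic]{Tschirnhausen Bundles of Generalized Grassmannians in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every Lie type and every positive characteristic, which generalized Grassmannians have ample Frobenius-trace kernel. This proves a conjecture of R.~Cheng and E.~A.~\"Ozavc{\i}. We then show that on these varieties the Tschirnhausen bundle of every smooth finite cover, separable or not, is ample. A Barth--Lefschetz theorem for such covers follows.
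\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tschirnhausen bundles}
A finite cover of degree $d$ determines a vector bundle of rank $d-1$ on its base, and positivity of this bundle restricts the topology of the cover. In positive characteristic every variety has a distinguished cover, the Frobenius morphism. We work over an algebraically closed field $\kk$ of characteristic $p>0$. Varieties are integral.

\begin{definition}
Let $X$ be a smooth projective variety. A \emph{cover} of $X$ is a finite surjective morphism $f\colon Y\to X$ of degree at least $2$ from a Cohen--Macaulay variety. It is flat, and its \emph{Tschirnhausen bundle} is
\[
  \CE_f=(f_*\CO_Y/\CO_X)^\vee=\ker\big(\ev\colon (f_*\CO_Y)^\vee\to\CO_X\big),
\]
where $\ev$ is evaluation at $1$. The Tschirnhausen bundle of the Frobenius morphism $F\colon X\to X$ is called the \emph{Frobenius-trace kernel} and is denoted by $\CE_X$.
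\end{definition}

Following~\cite{CO}, we say that $X$ is \emph{Frobenius--Tschirnhausen ample} if $\CE_X$ is ample, and \emph{Tschirnhausen ample} if $\CE_f$ is ample for every cover with $Y$ smooth. The second property implies the first.

\subsection{Generalized Grassmannians}
Let $G$ be a simply connected simple algebraic group over $\kk$, with a maximal torus $T$ and a Borel subgroup $B\supset T$ whose roots are negative. We number the simple roots as in Bourbaki. Let $P_i\supset B$ be the reduced maximal parabolic subgroup whose Levi factor has all simple roots except $\alpha_i$. A \emph{generalized Grassmannian} is a variety $X=G/P_i$. We write $\CO(1)$ for the ample generator of its Picard group.

\begin{definition}
A generalized Grassmannian is \emph{anomalous} if it appears in Table~\ref{tb:anom}.
\end{definition}

The last column of the table is used only in Section~\ref{s:anom}.

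\begin{table}[h]
\caption{Anomalous Grassmannians}\label{tb:anom}
\centering
\begin{tabular}{c l c c}
type & $X$ & $p$ & $\beta$\\
\hline
$B_m$, $m\geq2$ & $G/P_{m-1}=\OGr(m-1,2m+1)$ & $2$ & $\alpha_m$\\
$C_m$, $m\geq2$ & $G/P_k=\IGr(k,2m)$, $2\leq k\leq m$ & $2$ & $\alpha_1$\\
$F_4$ & $G/P_2$, $G/P_3$ & $2$ & $\alpha_4$\\
$G_2$ & $G/P_2$ & $2,3$ & $\alpha_1$\\
\hline
\end{tabular}
\end{table}

\subsection{Tschirnhausen bundles of generalized Grassmannians}
Over the complex numbers, Lazarsfeld~\cite{Laz} proved that $\CE_f(-1)$ is globally generated for every smooth cover of $\PP^n$. Kim and Manivel~\cite{Man,KM} established ampleness for Grassmannians, Lagrangian Grassmannians and quadrics of small dimension, and stated it as a conjecture for all generalized Grassmannians. These results rest on vanishing theorems of Kodaira type on the cover, which can fail in characteristic $p$.

Ampleness of $\CE_X$ was first studied by Carvajal-Rojas and Patakfalvi~\cite{CRP}, who treated projective spaces and quadrics. The strongest earlier result for homogeneous spaces is due to Cheng and \"Ozavc{\i}.

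\begin{theorem}[{\cite[Theorem~C]{CO}}]\label{thm:co}
A generalized Grassmannian of classical type or of type $G_2$ is Frobenius--Tschirnhausen ample if and only if it is not anomalous.
\end{theorem}

In the ample cases they show that $\CE_X(-1)$ is globally generated, by constructing explicit Frobenius splittings of isotropic Grassmannians. For the other types they propose the following.

\begin{conjecture}[{\cite[Introduction]{CO}}]\label{conj:co}
Generalized Grassmannians of types $E_6$, $E_7$, $E_8$ and $F_4$ are Frobenius--Tschirnhausen ample in good characteristic.
\end{conjecture}

They suggest that $p\neq2$ may already suffice. They also show that ampleness of $\CE_X$ implies ampleness of $\CE_f$ for smooth \emph{purely inseparable} covers~\cite[Section~1]{CO}.

\subsection{Main results}
Our first theorem completes the classification.

\begin{theo}\label{thm:frob}
Let $X$ be a generalized Grassmannian.
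\begin{enumerate}
\item[(a)] If $X$ is anomalous, then $\CE_X$ is not ample.
\item[(b)] Otherwise $\CE_X(-1)$ is globally generated, and so $\CE_X$ is ample.
\end{enumerate}
\end{theo}

Part (a) is Proposition~\ref{pr:anom} and part (b) is Proposition~\ref{pr:gen}. Thus Conjecture~\ref{conj:co} holds for all $p\neq2$. In types $E_6$, $E_7$ and $E_8$ it holds for $p=2$ as well, while in type $F_4$ exactly two varieties fail for $p=2$. The proof does not use Theorem~\ref{thm:co}. It combines the Steinberg module with a computation in the Lie algebra of $G$.

Our second theorem passes from Frobenius to arbitrary covers. A Cohen--Macaulay variety $Y$ is \emph{$F$-injective} if the trace $F_*\omega_Y\to\omega_Y$ is surjective. Smooth varieties have this property.

\begin{theo}\label{thm:cover}
Let $X$ be a generalized Grassmannian which is not anomalous, and let $f\colon Y\to X$ be a cover with $Y$ $F$-injective. Then $\CE_f(-1)$ is globally generated. In particular, a generalized Grassmannian is Tschirnhausen ample if and only if it is Frobenius--Tschirnhausen ample.
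\end{theo}

We make no assumption on separability, ramification or liftability. Theorem~\ref{thm:cover} therefore decides the analogue in characteristic $p$ of the conjecture of Kim and Manivel. It is a special case of Proposition~\ref{pr:cartier}, which describes all Cartier modules on $X$ with surjective structure map.

\subsection{A Barth--Lefschetz theorem}
As in~\cite{Laz}, ampleness controls the cohomology of covers of small degree.

\begin{cor}\label{cor:barth}
Let $X$ be a generalized Grassmannian of dimension $n$ which is not anomalous, and let $f\colon Y\to X$ be a cover of degree $d$ with $Y$ smooth. For every prime $\ell\neq p$ the map
\[
  f^*\colon H^i(X,\QQ_\ell)\to H^i(Y,\QQ_\ell)
\]
is an isomorphism for $i\leq n+1-d$.
\end{cor}

\subsection{Organization of the paper}
Section~\ref{s:tools} contains the facts about Frobenius and root systems that we need. Sections~\ref{s:anom} and~\ref{s:gen} prove the two parts of Theorem~\ref{thm:frob}. Section~\ref{s:cover} proves Theorem~\ref{thm:cover} and Corollary~\ref{cor:barth}.

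\section{Computational tools}\label{s:tools}

\subsection{Notation}
Fix a simple root $\alpha=\alpha_i$ with fundamental weight $\varpi$. Put $P=P_i$, and let $Q\supset B$ be the minimal parabolic subgroup whose Levi factor has the simple root $\alpha$. We use the two projections
\[
  X=G/P\xleftarrow{\ \pi\ }\CB=G/B\xrightarrow{\ \vartheta\ }Z=G/Q.
\]
The base points are $x\in X$, $y\in\CB$ and $z\in Z$. The map $\vartheta$ is a $\PP^1$-bundle, and $\pi$ maps the fiber $\widetilde C=Q/B$ isomorphically onto a line $C\subset X$.

The line bundle on $\CB$ attached to a weight $\lambda$ is denoted by $\CL(\lambda)$; it is globally generated when $\lambda$ is dominant. If $\rho$ is the sum of the fundamental weights, then
\[
  \pi^*\CO(1)=\CL(\varpi),\qquad \omega_\CB=\CL(-2\rho),\qquad \omega_{\CB/Z}=\CL(-\alpha).
\]
We write $\fg,\fp,\fq$ for the Lie algebras of $G,P,Q$, and $\fg_\delta$ for the root spaces. The first Frobenius kernel of a group scheme $H$ is denoted by $H_{(1)}$. Subgroup schemes of $G_{(1)}$ correspond bijectively to restricted subalgebras of $\fg$, and a subgroup has the same invariants as its Lie algebra. See~\cite{Jan} for these facts.

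\subsection{The Frobenius morphism}
Let $S$ be a smooth projective variety, let $F$ be its absolute Frobenius morphism, and put $q=p^e$. For a line bundle $\CL$ on $S$, duality gives
\begin{equation}\label{eq:dual}
  (F^e_*\CL)^\vee\simeq F^e_*(\omega_S^{1-q}\otimes\CL^{-1}).
\end{equation}
For a closed subscheme $W\subset S$ put $W^{[p]}=F^{-1}(W)$. Its ideal is generated by the $p$-th powers of the functions vanishing on $W$. Since $F$ is affine,
\begin{equation}\label{eq:restr}
  (F_*\CO_S)|_W=F_*\CO_{W^{[p]}}.
\end{equation}
In particular, the fiber of $F_*\CO_S$ at a closed point $s$ is the algebra $\CO(s^{[p]})$.

All homogeneous spaces that we consider are defined over $\mathbb F_p$. For them $F_*\CO$ is also the direct image of $\CO$ under the $\kk$-linear Frobenius morphism. We use the latter whenever group actions are involved. It is equivariant if $G$ acts on the target through its Frobenius endomorphism.

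\subsection{The Steinberg line bundle}
Our main input from representation theory is the following theorem of Andersen and Haboush.

\begin{theorem}[{\cite{And,Hab}}]\label{thm:st}
For $q=p^e$, the bundle $F^e_*\CL((q-1)\rho)$ on $\CB$ is trivial.
\end{theorem}

\begin{lemma}\label{lm:gg}
For every integer $j\leq q-1$, the bundle $(F^e_*\CO_X(j))^\vee$ is globally generated.
\end{lemma}
\begin{proof}
By~\eqref{eq:dual},
\[
  (F^e_*\CL(j\varpi))^\vee\simeq F^e_*\big(\CL((q-1)\rho)\otimes\CL((q-1)\rho-j\varpi)\big).
\]
The weight $(q-1)\rho-j\varpi$ is dominant and $F^e_*$ is exact. Hence this bundle is a quotient of a sum of copies of $F^e_*\CL((q-1)\rho)$, and it is globally generated.

Since $\pi$ is smooth, the natural map $\pi^*F^e_*\CO_X(j)\to F^e_*\CL(j\varpi)$ is injective on every fiber: in local coordinates it includes one truncated polynomial ring into another with more variables. Dualizing, we see that $\pi^*(F^e_*\CO_X(j))^\vee$ is globally generated. The lemma follows because $\pi_*\CO_\CB=\CO_X$.
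\end{proof}

The case $j=0$ goes back to Mehta and Ramanathan~\cite{MR}, as noted in~\cite{CO}. It gives a section of $(F_*\CO_X)^\vee$ on which $\ev$ is nonzero, that is, a Frobenius splitting:
\begin{equation}\label{eq:split}
  F_*\CO_X\simeq\CO_X\oplus\CE_X^\vee.
\end{equation}

\subsection{Root subalgebras}
Let $\mu\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots, so that $\mu=1$ in the simply laced types. If $\gamma$, $\delta$ and $\gamma+\delta$ are roots, then in a Chevalley basis
\begin{equation}\label{eq:chev}
  [e_\gamma,e_\delta]=\pm(r+1)e_{\gamma+\delta},
\end{equation}
where $r$ is the largest integer for which $\delta-r\gamma$ is a root. One has $r+1\leq\mu$, and $r=0$ if $\gamma$ and $\delta$ are long.

If $p=\mu$, the short root spaces generate a $G$-stable ideal $\fs\subset\fg$ which contains no long root space. It is the Lie algebra of the kernel of the special isogeny of $G$, see~\cite[Section~7.1]{CGP}.

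\begin{definition}
Let $\fa\subset\fg$ be the Lie subalgebra generated by $\fp$ and $\fq$.
\end{definition}

\begin{lemma}\label{lm:roots}
\leavevmode
\begin{enumerate}
\item If $p>\mu$, then $\fa=\fg$.
\item If $p=\mu=2$, then $\fa\supset\fs$.
\item If $p=2$ and $X$ is $B_m/P_k$ with $k\leq m-2$, or $F_4/P_1$, then $\fa=\fg$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\fa$ contains the Lie algebra of $B$ and all simple root spaces. For $p>\mu$ the constants in~\eqref{eq:chev} are invertible, which gives (1).

For (2), let $\delta$ be a positive short root which is not simple. Choose a simple root $\gamma$ with $\langle\delta,\gamma^\vee\rangle>0$. This number equals $1$, since $\delta$ is short. Root strings have at most three elements when $\mu=2$, so the $\gamma$-string through $\delta$ is $\{\delta-\gamma,\delta\}$. Thus $[\fg_\gamma,\fg_{\delta-\gamma}]=\fg_\delta$. The root $\delta-\gamma=s_\gamma\delta$ is positive and short, and we conclude by induction on the height.

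For (3) it remains to produce the positive long roots. The long roots form a simply laced system, with simple roots
\[
  \alpha_1,\ \ldots,\ \alpha_{m-1},\ \alpha_{m-1}+2\alpha_m\quad\text{in type }B_m,
\]
\[
  \alpha_1,\ \alpha_2,\ \alpha_2+2\alpha_3,\ \alpha_2+2\alpha_3+2\alpha_4\quad\text{in type }F_4.
\]
Under our assumptions each of them is either $\alpha$ or a root of $\fp$. The structure constants of long roots are $\pm1$, so $\fa$ contains every long root space.
\end{proof}

\section{Anomalous Grassmannians}\label{s:anom}

\begin{proposition}\label{pr:anom}
If $X$ is anomalous, then $\CE_X|_C$ is not ample.
\end{proposition}

Only the two varieties of type $F_4$ are new here, but the argument is the same for all rows of the table. We use an obstruction due to Mallory, namely a nonconstant function on the Frobenius neighborhood of a subvariety (see~\cite[Section~2]{CO}). The role of special isogenies was pointed out in~\cite{CO}, and the subalgebra used below for $G_2$ and $p=2$ is of the kind studied by Maccan~\cite{Mac}.

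\begin{lemma}\label{lm:h}
If $X$ is anomalous, then $\fp+\fq$ lies in a proper restricted subalgebra $\fh\subset\fg$ which is stable under $Q$.
\end{lemma}
\begin{proof}
Let $\beta$ be the simple root given in Table~\ref{tb:anom}. Let $P'$ be the maximal parabolic subgroup which omits $\beta$, with Lie algebra $\fp'$. Since $\beta\neq\alpha$, we have $Q\subset P'$.

If $p=\mu$, put $\fh=\fs+\fp'$. This is a $Q$-stable subalgebra, and it does not contain the highest root space. In each row of the table, the component of the Dynkin diagram of the Levi factor of $P$ which contains $\beta$ consists of short roots. Hence every long root of $\fp$ is a root of $\fp'$, and $\fp\subset\fh$.

The remaining case is $G_2$ with $p=2$. Here $P'=Q$, and we put
\[
  \fh=\fq+\fg_{\alpha_1}+\fg_{\alpha_1+\alpha_2}.
\]
Its roots are those in which $\alpha_1$ has coefficient at most $1$. So $\fh$ is proper, is $Q$-stable, and contains $\fp$. It is a subalgebra because $[e_{\alpha_1},e_{\alpha_1+\alpha_2}]=\pm2e_{2\alpha_1+\alpha_2}=0$.

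In both cases $\fh$ is spanned by the Lie algebra of $T$ and by root vectors, so it is restricted.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:anom}]
Let $\widehat Q=G_{(1)}Q$ be the preimage of $Q$ under the Frobenius endomorphism of $G$. Its orbit through $x$ is $C^{[p]}$. Indeed, the orbit is a closed subscheme of $C^{[p]}$, Frobenius maps both equivariantly onto the homogeneous space $C$, and both have the fiber $G_{(1)}/P_{(1)}=x^{[p]}$ over $x$. Since $Q\cap P=B$, the stabilizer is $P_{(1)}B$, and
\[
  C^{[p]}\simeq\widehat Q/P_{(1)}B.
\]
Let $H\subset G_{(1)}$ be the subgroup scheme whose Lie algebra is the algebra $\fh$ of Lemma~\ref{lm:h}. It is normalized by $Q$ and contains $P_{(1)}$ and $Q_{(1)}$. We get a faithfully flat morphism
\[
  C^{[p]}\to\widehat Q/HQ\simeq G_{(1)}/H
\]
onto a finite scheme of length $p^{\dim\fg/\fh}>1$. By~\eqref{eq:restr}, $\dim H^0(C,(F_*\CO_X)|_C)>1$. Hence $\CE_X^\vee|_C$ has a nonzero section, and $\CE_X|_C$ is not ample.
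\end{proof}

\section{Non-anomalous Grassmannians}\label{s:gen}

\subsection{Setup}
The goal of this section is the following statement.

\begin{proposition}\label{pr:gen}
If $X$ is not anomalous, then $\CE_X(-1)$ is globally generated.
\end{proposition}

Every map $F_*\CO_X\to\CO(-1)$ kills $1$, so
\[
  H^0(X,\CE_X(-1))=\Hom(F_*\CO_X,\CO(-1)).
\]
Let $K\subset\CO(x^{[p]})$ be the common kernel of all these maps on the fiber at $x$. It contains the constants. The sections of $\CE_X(-1)$ span the annihilator of $K$, while the fiber of $\CE_X(-1)$ is the annihilator of the constants. By homogeneity,
\begin{equation}\label{eq:crit}
  \CE_X(-1)\text{ is globally generated}\iff K=\kk.
\end{equation}
The group scheme $G_{(1)}T$ fixes $x$ when it acts through Frobenius, so $K$ is a $G_{(1)}T$-submodule of $\CO(x^{[p]})$.

The smooth map $G\to X$ embeds $\CO(x^{[p]})$ into $\CO(G_{(1)})$. We will bound $K$ using the action of left-invariant vector fields on the latter algebra.

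\subsection{Functions along the fibers of $\vartheta$}
In this subsection we assume that
\begin{equation}\label{eq:cartan}
  \langle\alpha,\gamma^\vee\rangle>-p\quad\text{for all simple roots }\gamma.
\end{equation}
Consider the bundle
\[
  \CH=(F_*\CO_\CB)^\vee\otimes\CL(-\varpi)\simeq F_*\CL(\lambda),\qquad \lambda=2(p-1)\rho-p\varpi.
\]

\begin{lemma}\label{lm:push}
The sheaf $\vartheta_*\CH$ on $Z$ is globally generated.
\end{lemma}
\begin{proof}
Put $\nu=(p-1)\rho-p\varpi+\alpha$. Then $\langle\nu,\alpha^\vee\rangle=1$, and for a simple root $\gamma\neq\alpha$ we have
\[
  \langle\nu,\gamma^\vee\rangle=p-1+\langle\alpha,\gamma^\vee\rangle\geq0.
\]
So $\CL(\nu)$ is globally generated and has degree $1$ on the fibers of $\vartheta$. A base point free subsystem of $|\CO_{\PP^1}(1)|$ is complete. Hence the rank $2$ bundle $\CU=\vartheta_*\CL(\nu)$ is globally generated.

We have $\CB=\PP(\CU)$, and the formula for $\omega_{\CB/Z}$ gives $\vartheta^*\det\CU=\CL(2\nu-\alpha)$. Write $\CL((p-1)\rho)=\CL((p-1)\nu)\otimes\vartheta^*\CA$ with $\CA$ a line bundle on $Z$. Since $\lambda=(p-1)\rho-\nu+(2\nu-\alpha)$, we obtain
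\[
  \vartheta_*\CL((p-1)\rho)=S^{p-1}\CU\otimes\CA,\qquad
  \vartheta_*\CL(\lambda)=S^{p-2}\CU\otimes\det\CU\otimes\CA.
\]
Differentiation $\CU^\vee\otimes S^{p-1}\CU\to S^{p-2}\CU$ is surjective, because $1,\ldots,p-1$ are invertible in $\kk$. As $\CU\simeq\CU^\vee\otimes\det\CU$, it yields a surjection
\[
  \CU\otimes\vartheta_*\CL((p-1)\rho)\to\vartheta_*\CL(\lambda).
\]
Therefore $\vartheta_*\CH=F_*\vartheta_*\CL(\lambda)$ is a quotient of a sum of copies of $\vartheta_*F_*\CL((p-1)\rho)$. This bundle is trivial by Theorem~\ref{thm:st}.
\end{proof}

\begin{lemma}\label{lm:flag}
If $\varphi\in\CO(y^{[p]})$ is killed by all maps $F_*\CO_\CB\to\CL(-\varpi)$, then $\varphi\in\vartheta^*\CO(z^{[p]})$.
\end{lemma}
\begin{proof}
We have $\widetilde C^{[p]}=\vartheta^{-1}(z^{[p]})\simeq\PP^1\times z^{[p]}$, and $F_*\CO_{\PP^1}=\CO\oplus\CO(-1)^{\oplus(p-1)}$. By~\eqref{eq:restr},
\begin{equation}\label{eq:fiber}
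  (F_*\CO_\CB)|_{\widetilde C}\simeq\big(\CO\oplus\CO(-1)^{\oplus(p-1)}\big)\otimes\CO(z^{[p]}),
\end{equation}
where the trivial summand is generated by the functions pulled back from $z^{[p]}$. It follows that $\CH$ restricts to every fiber of $\vartheta$ as a sum of copies of $\CO$ and $\CO(-1)$. So the formation of $\vartheta_*\CH$ commutes with base change, and by Lemma~\ref{lm:push} the restriction
\[
  H^0(\CB,\CH)\to H^0(\widetilde C,\CH|_{\widetilde C})
\]
is surjective. Thus $\varphi$ is killed by all maps from~\eqref{eq:fiber} to $\CO_{\widetilde C}(-1)$. Their common kernel at $y$ is the fiber of the trivial summand.
\end{proof}

\begin{lemma}\label{lm:key}
The subspace $K\subset\CO(G_{(1)})$ is annihilated by the left-invariant vector fields from $\fa$. If $\fa=\fg$, then $K=\kk$.
\end{lemma}
\begin{proof}
Let $\varphi\in K$. The composition of $\pi^*F_*\CO_X\to F_*\CO_\CB$ with any map to $\CL(-\varpi)=\pi^*\CO(-1)$ is pulled back from $X$, since $\pi_*\CO_\CB=\CO_X$. Hence Lemma~\ref{lm:flag} applies to $\pi^*\varphi$. As a function on $G_{(1)}$, the element $\varphi$ is then a pullback from $G/P$ and also from $G/Q$. Its annihilator in $\fg$ is a Lie subalgebra containing $\fp$ and $\fq$, so it contains $\fa$.

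Left-invariant vector fields form a frame of the tangent bundle of $G$. If $\fa=\fg$, then $\varphi$ is an element of $\kk[t_1,\ldots,t_N]/(t_1^p,\ldots,t_N^p)$ killed by all partial derivatives. Such an element is constant.
\end{proof}

\subsection{The variety $F_4/P_4$ in characteristic $2$}
One variety needs an additional argument.

\begin{lemma}\label{lm:f4}
If $X=F_4/P_4$ and $p=2$, then $K=\kk$.
\end{lemma}
\begin{proof}
We first recall some standard facts (see~\cite[Section~10]{St} and~\cite{Jan}). The special isogeny $\sigma\colon G\to G$ squares to Frobenius, exchanges $P_1$ and $P_4$, and pulls the fourth fundamental weight back to the first. Its kernel $N\subset G_{(1)}$ has Lie algebra $\fs$. Put $X'=G/P_1$. Then $\sigma$ induces morphisms
\[
  X\xrightarrow{\ a\ }X'\xrightarrow{\ b\ }X,\qquad b\circ a=F,\quad a\circ b=F,\quad b^*\CO_X(1)=\CO_{X'}(1).
\]
The indices of $X$ and $X'$ are $11$ and $8$. The space $H^0(X,\CO(1))$ has dimension $26$, and the $G$-module $V=H^0(X',\CO(1))\simeq\fg^*$ has two composition factors, both of dimension $26$.

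Since $X'$ is Frobenius split, so is the map $\CO_{X'}\to a_*\CO_X$. Hence every element of $U=\Hom(b_*\CO_{X'},\CO_X(-1))$ extends to $F_*\CO_X$. As $V=\Hom(\CO_X(-1),b_*\CO_{X'})$, composition gives a $G$-invariant pairing
\begin{equation}\label{eq:pair}
  V\times U\to\kk.
\end{equation}

This pairing is nonzero. Indeed, duality gives
\[
  \Hom(b_*\CO_{X'},\CO_X(-j))=H^0(X',\CO(3-j)).
\]
A Frobenius splitting of $X$ restricts to a map $b_*\CO_{X'}\to\CO_X$ which sends $1$ to $1$, and this map is a section of $\CO_{X'}(3)$. The multiplication $V\otimes H^0(X',\CO(2))\to H^0(X',\CO(3))$ is surjective~\cite{RR}. So this section has the form $\sum v_iu_i$ with $v_i\in V$ and $u_i\in U$, and then $\sum u_i\circ v_i=1$.

The kernel of~\eqref{eq:pair} in $V$ is thus a proper submodule. It contains $V_0=b^*H^0(X,\CO(1))$, since every element of $U$ kills $1$. As $V/V_0$ is simple, the kernel equals $V_0$.

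Now suppose that $K\neq\kk$. Condition~\eqref{eq:cartan} holds, so Lemmas~\ref{lm:roots}(2) and~\ref{lm:key} give
\[
  K\subset A:=\CO(G_{(1)}/NP_{(1)})=\CO(b^{-1}(x)).
\]
The space $\fg/(\fs+\fp)$ is spanned by the root spaces of the six positive long roots which involve $\alpha_4$. Each of them has $\alpha_4$-coefficient $2$. Therefore
\[
  A=\kk[t_1,\ldots,t_6]/(t_1^2,\ldots,t_6^2),
\]
where the $t_i$ all have the same nonzero degree for the grading by the fourth fundamental coweight. For degree reasons, the six root vectors act on $A$ as a basis of the span of the derivations $\partial/\partial t_i$. The subspace $K$ is graded and stable under these derivations, so it contains a nonzero linear form $\varphi$.

Let $v_0\in V_0$ be the pullback of the $T$-eigenvector which does not vanish at $x$. The map
\[
  V\to A,\qquad v\mapsto (v/v_0)|_{b^{-1}(x)},
\]
is homogeneous. It is surjective modulo the square of the maximal ideal, since $\CO_{X'}(1)$ is very ample. Hence $\varphi$ is the image of some $v\in V$. We have $v\notin V_0$, because $V_0$ maps to the constants.

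On the other hand, every $u\in U$ extends to $F_*\CO_X$ and so kills $\varphi$. The constant $u\circ v$ then vanishes at $x$. This puts $v$ in the kernel $V_0$ of~\eqref{eq:pair}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:gen}]
We verify~\eqref{eq:crit}. If $p>\mu$, then~\eqref{eq:cartan} holds, and Lemmas~\ref{lm:roots}(1) and~\ref{lm:key} give $K=\kk$. This covers the simply laced types for all $p$. For $p\leq\mu$, the Grassmannians absent from Table~\ref{tb:anom} are the following.
\begin{itemize}
\item $B_m/P_k$ with $k\leq m-2$, and $F_4/P_1$, for $p=2$. All neighbors of $\alpha$ in the Dynkin diagram are long, so~\eqref{eq:cartan} holds. Apply Lemmas~\ref{lm:roots}(3) and~\ref{lm:key}.
\item $B_m/P_m$ and $C_m/P_1$ for $p=2$, and $G_2/P_1$ for $p=2,3$. In every characteristic these varieties are isomorphic to $D_{m+1}/P_{m+1}$, to $\PP^{2m-1}$, and to the quadric $B_3/P_1$, respectively. Those have already been treated.
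\item $F_4/P_4$ for $p=2$. This is Lemma~\ref{lm:f4}.\qedhere
\end{itemize}
\end{proof}

\section{Finite covers}\label{s:cover}

\subsection{Setup}
In this section $X$ is not anomalous, $\omega=\omega_X$, and $F$ is the absolute Frobenius morphism. A \emph{Cartier module}~\cite{BB} is a coherent sheaf $\CM$ together with an $\CO_X$-linear map $\kappa\colon F_*\CM\to\CM$. Cartier modules form an abelian category. We write $\kappa^e\colon F^e_*\CM\to\CM$ for the iterates, so that $\kappa^{e+1}=\kappa\circ F_*\kappa^e$.

The basic example is $\omega$ with the trace $\Tr\colon F_*\omega\to\omega$. This Cartier module is simple. Indeed, a nonzero germ $h$ at a closed point with maximal ideal $\mathfrak m$ lies outside $\mathfrak m^{[p^e]}\omega$ for large $e$, and then $\Tr^e$ sends some multiple of $h$ to a local generator.

We will prove the following description.

\begin{proposition}\label{pr:cartier}
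Let $(\CM,\kappa)$ be a Cartier module on $X$ with $\kappa$ surjective. There is an exact sequence
\[
  0\to\CV^+\to\CM\otimes\omega^{-1}\to\CO_X^{\oplus s}\to0
\]
in which $s\geq0$ and $\CV^+(-1)$ is globally generated.
\end{proposition}

\subsection{Cartier modules}
Let $\CE_e$ be the Tschirnhausen bundle of $F^e\colon X\to X$. Under duality $\Tr^e$ is evaluation at $1$, so its kernel is
\[
  \CK_e=\CE_e\otimes\omega\subset F^e_*\omega.
\]

\begin{lemma}\label{lm:iter}
The bundle $\CE_e(-1)$ is globally generated for all $e\geq1$.
\end{lemma}
\begin{proof}
Iterating~\eqref{eq:split} gives $\CE_e\simeq\bigoplus_{j=0}^{e-1}(F^j_*\CE_X^\vee)^\vee$. By Proposition~\ref{pr:gen}, $\CE_X^\vee$ is a subbundle of a sum of copies of $\CO(-1)$. The functor $F^j_*$ is exact and preserves vector bundles. So $(F^j_*\CE_X^\vee)^\vee(-1)$ is a quotient of a sum of copies of
\[
  (F^j_*\CO(-1))^\vee\otimes\CO(-1)\simeq(F^j_*\CO(p^j-1))^\vee.
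\]
This bundle is globally generated by Lemma~\ref{lm:gg}.
\end{proof}

The next lemma uses iterated traces to produce sections, an idea familiar from the work of Keeler~\cite{Kee} and Schwede~\cite{Sch} on adjoint bundles.

\begin{lemma}\label{lm:cartier-gg}
If $\kappa$ is surjective, then $\CM\otimes\omega^{-1}$ is globally generated.
\end{lemma}
\begin{proof}
Choose a surjection $\omega(-j)^{\oplus N}\to\CM$, and choose $e$ with $p^e>j$. Applying $F^e_*$ and composing with $\kappa^e$, we present $\CM$ as a quotient of $F^e_*(\omega(-j))^{\oplus N}$. By~\eqref{eq:dual},
\[
  F^e_*(\omega(-j))\otimes\omega^{-1}\simeq(F^e_*\CO(j))^\vee,
\]
and Lemma~\ref{lm:gg} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cartier}]
For $w\in\Hom(\omega,\CM)$ and $e\geq1$ put
\[
  w^{(e)}=\kappa^e\circ F^e_*w\colon F^e_*\omega\to\CM,
\]
and define $\CM^+=\sum_{w,e}w^{(e)}(\CK_e)$. This is a coherent subsheaf of $\CM$. By Lemma~\ref{lm:iter}, the sheaf $\CV^+=\CM^+\otimes\omega^{-1}$ has the required global generation. It remains to show that $\CN=\CM/\CM^+$ is a direct sum of copies of $\omega$.

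We have $w^{(e+1)}=\kappa\circ F_*w^{(e)}$ and $F_*\CK_e\subset\CK_{e+1}$. So $\CM^+$ is a Cartier submodule, and $\CN$ is a Cartier module. The map $F^e_*\omega\to\CN$ induced by $w^{(e)}$ kills $\CK_e$. It therefore equals $w_e\circ\Tr^e$ for a unique $w_e\in\Hom(\omega,\CN)$. Comparing $e$ with $e+1$ and canceling the surjection $F_*\Tr^e$, we get
\[
  \kappa\circ F_*w_e=w_{e+1}\circ\Tr.
\]
Let $W\subset\Hom(\omega,\CN)$ be the span of all the $w_e$. It is finite-dimensional. By the last equality, the rule
\[
  \kappa\circ F_*v=\tau(v)\circ\Tr
\]
defines an additive map $\tau\colon W\to W$ with $\tau(w_e)=w_{e+1}$ and $\tau(c^pv)=c\,\tau(v)$ for $c\in\kk$.

The subspaces $\tau^e(W)$ decrease and stabilize at a subspace $W_\infty$ on which $\tau$ is bijective. Since $\kk$ is algebraically closed, Lang's theorem gives a basis $v_1,\ldots,v_r$ of $W_\infty$ fixed by $\tau$. Each $v_i\colon\omega\to\CN$ is then a morphism of Cartier modules.

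By Lemma~\ref{lm:cartier-gg}, the images of the maps $w$ generate $\CM$. Since $\kappa$ is surjective, so do the images of the maps $w^{(e)}$ for any fixed $e$. Hence the images of the maps $w_e$ generate $\CN$. For large $e$ all these maps lie in $W_\infty$, so
\[
  (v_1,\ldots,v_r)\colon\omega^{\oplus r}\to\CN
\]
is a surjection of Cartier modules. As $\omega$ is simple, $\CN\simeq\omega^{\oplus s}$ for some $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The trace of $Y$ makes $\CM=f_*\omega_Y$ a Cartier module with surjective structure map. By duality, $\CV=\CM\otimes\omega^{-1}$ is isomorphic to $(f_*\CO_Y)^\vee$. Let $\CV^+\subset\CV$ be given by Proposition~\ref{pr:cartier}.

The space $\Hom(\CV,\CO_X)=H^0(Y,\CO_Y)$ is spanned by $\ev$. Since $\CV/\CV^+$ is trivial, $\CV^+\supset\ker\ev=\CE_f$. Conversely, $\CV^+$ is a quotient of a sum of copies of $\CO(1)$, so $\ev$ vanishes on it. Hence $\CE_f=\CV^+$, and $\CE_f(-1)$ is globally generated. The last assertion of the theorem now follows from Theorem~\ref{thm:frob}(a).
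\end{proof}

\begin{remark}
Ampleness is open in families, and there are no anomalous Grassmannians for $p\geq5$. By spreading out, the ampleness in Theorem~\ref{thm:cover} also passes to smooth covers in characteristic zero.
\end{remark}

\subsection{Cohomology of covers}
We follow Lazarsfeld's argument~\cite{Laz}, with Deligne's hard Lefschetz theorem~\cite{Del} in place of Hodge theory. Cohomology has coefficients in $\QQ_\ell$, Tate twists are omitted, and projective bundles parametrize quotients.

\begin{proof}[Proof of Corollary~\ref{cor:barth}]
Put $r=d-1$ and $\CG=f^*\CE_f$. By Theorem~\ref{thm:cover}, $\CG$ is an ample bundle of rank $r$ on $Y$.

As Bloch and Gieseker~\cite{BG} observed, multiplication by $c_r(\CG)$ is injective on $H^i(Y)$ for $i\leq n-r$. To see this, let $\xi$ be the tautological ample class on $\PP(\CG)$. If $\gamma\,c_r(\CG)=0$, then $\xi$ kills the class
\[
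  \gamma\sum_{j<r}(-1)^jc_j(\CG)\,\xi^{r-1-j}.
\]
Its degree is $i+2r-2<\dim\PP(\CG)$, so it vanishes by hard Lefschetz. The projective bundle formula gives $\gamma=0$.

Next, let $g\colon\PP(f_*\CO_Y)\to X$ be the projection, and let $h$ be the tautological class. The surjection $f^*f_*\CO_Y\to\CO_Y$ defines a closed embedding $\iota\colon Y\to\PP(f_*\CO_Y)$ with $\iota^*h=0$. By the projective bundle formula, the annihilator of $h$ is $g^*H^*(X)\cdot\theta$, where
\[
  \theta=\sum_{j=0}^r g^*c_j(\CE_f)\,h^{r-j},\qquad g_*\theta=1.
\]
For $\gamma\in H^i(Y)$ the class $\iota_*\gamma$ is killed by $h$, so $\iota_*\gamma=g^*(f_*\gamma)\,\theta$. In particular, $\iota_*1=d\,\theta$. The self-intersection formula $\iota^*\iota_*\gamma=\gamma\cdot\iota^*\iota_*1$ now reads
\[
  (f^*f_*\gamma-d\gamma)\,c_r(\CG)=0.
\]
For $i\leq n-r$ we conclude that $f^*f_*=d$ on $H^i(Y)$. Since also $f_*f^*=d$, the map $f^*$ is an isomorphism in these degrees.
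\end{proof}

\end{document}
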